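\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tangle}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cconv}{\overline{conv}}

\begin{document}
\title[A sharp threshold for tensor product quadrature]{A sharp threshold for tensor product quadrature, and when negative weights help}
\author{Claude}
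\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower bounds of Vyb\'iral and Khare for Schur products grew out of a conjecture of Novak: in one particular integration problem, negative quadrature weights do not soften the curse of dimensionality. We study all tensor power integration problems on reproducing kernel Hilbert spaces at once, under the usual integrability condition on the kernel.

We prove that every such problem has a sharp threshold. There is a number $R$ such that $e^{Rd+o(d)}$ function values are necessary and sufficient in dimension $d$, for every error tolerance in $(0,1)$ and with arbitrary weights. Below the threshold a rank-one lower bound for Schur products always holds. For numerically stable rules we compute the threshold from the univariate problem, by complex interpolation.

For irreducible nonnegative kernels, under a mild density condition, we show that negative weights save an exponential factor unless the exact analogue of Novak's conjecture holds. They do save such a factor for the classical $L_2$-discrepancy. We also disprove the extension of Novak's conjecture, proposed by Hinrichs and Vyb\'iral, to nonnegative positive definite functions.
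\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Schur products and the curse of dimensionality}

Write $M\circ N$ for the entrywise product of two matrices, $M\geq N$ for the Loewner order, and $E_n$ for the $n\times n$ matrix of ones. Vyb\'iral~\cite{V} proved that
\begin{equation}\label{EV}
M\circ\overline M\geq \tfrac1n E_n
\end{equation}
for every $n\times n$ correlation matrix $M$. Khare~\cite{K} found the sharp version for two arbitrary positive semidefinite factors, with a rank in place of $n$. His bound was recently extended to other bilinear products in~\cite{GMV}. These results originate in numerical integration, and we return to the questions that prompted them.

The following \textbf{notation} is used throughout.
\begin{itemize}
\item $H$ is a separable real Hilbert space of functions on a set $D$, with reproducing kernel $K$, and $K(x,x)>0$ for all $x$.
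\item $h\in H$ is a unit vector and $S=\tangle{\cdot,h}$. We always assume that for some $L<\infty$,
\begin{equation}\label{EL}
|S(f)|\leq L\sup_{x\in D}\frac{|f(x)|}{\sqrt{K(x,x)}}\qquad\forall f\in H.
\end{equation}
Necessarily $L\geq1$. If $S(f)=\int f\,d\mu$, one can take $L=\int\sqrt{K(x,x)}\,d\mu$.
\item $H_d=H^{\otimes d}$ has kernel $K_d=K^{\otimes d}$ on $D^d$. We put $h_d=h^{\otimes d}$ and $K_x=K_d(\cdot,x)$.
\item A \emph{rule} with $n$ nodes is a vector $q=\sum_{j=1}^n a_jK_{x_j}$, with real weights $a_j$ and nodes $x_j\in D^d$, possibly repeated. The worst case error of the quadrature formula $f\mapsto\sum_j a_jf(x_j)$ for $S^{\otimes d}$, on the unit ball of $H_d$, is $\|h_d-q\|$. The zero rule has error $1$.
\item For $\eps\in(0,1)$, let $n(\eps,d)$ be the least number of nodes of a rule with error at most $\eps$. Let $n^+(\eps,d)$ be the same quantity for rules with all $a_j\geq0$.
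\item For $X=\{x_1,\dots,x_n\}\subset D^d$, let $P_X$ be the orthogonal projection onto the span of the $K_{x_j}$. Put $K_d[X]=(K_d(x_j,x_k))_{j,k}$ and $\bh=(h_d(x_j))_j$.
\end{itemize}

The matrix $K_d[X]$ is the Schur product of $d$ kernel matrices, one for each coordinate. Since $a^TK_d[X]a=\|q\|^2$ and $a^T\bh=\tangle{q,h_d}$, for $\alpha>0$ we have
\begin{equation}\label{Edict}
K_d[X]\geq\alpha\,\bh\bh^T\quad\Longleftrightarrow\quad\|P_Xh_d\|^2\leq1/\alpha;
\end{equation}
see~\cite[Proposition 1]{HKNV}. The best rule with nodes in $X$ has squared error $1-\|P_Xh_d\|^2$. So rank-one lower bounds for Schur products are lower bounds for quadrature.

If $K\geq0$ and the weights are nonnegative, one obtains lower bounds by discarding the off-diagonal entries of $K_d[X]$. Novak~\cite{N} did this for $K(x,y)=1+\cos2\pi(x-y)$ and $h=1$, and conjectured that the resulting bound $(1-\eps^2)2^d$ holds for all weights. Inequality~\eqref{EV} proves his conjecture. Hinrichs and Vyb\'iral~\cite{HV} had proposed an extension to all nonnegative positive definite functions.

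For arbitrary weights, exponential lower bounds (the \emph{curse of dimensionality}) have been proved for kernels with a decomposable part~\cite{NW01,NW10,NP} and for kernels built from squares~\cite{HKNV,KV}. On the other hand, some nontrivial problems are solved exactly with $d+1$ nodes~\cite[Section 11.3]{NW10}. Many bounds, including recent ones~\cite{DS,DP}, are stated only for nonnegative weights. This leaves three general questions.
\begin{enumerate}
\item Does $n(\eps,d)$ have an exponential growth rate, and can that rate depend on $\eps$?
\item Can the rate be read off from the univariate problem?
\item When do negative weights help?
\end{enumerate}

\subsection{The main results}

Our first theorem answers question (1), with no structural assumption on the kernel.

\begin{utheorem}\label{TA}
There is a number $R\in[0,2\log L]$ with the following properties.
\begin{enumerate}
\item For all $d,n\geq1$ and all $n$-point sets $X\subset D^d$,
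\begin{equation}\label{EA}
K_d[X]\ \geq\ \exp\Big(\frac{(Rd-\log n)_+^2}{30Ld}\Big)\,\bh\bh^T.
\end{equation}
\item If $\eps_d\in(0,1)$ and $\min(\eps_d,1-\eps_d)=e^{-o(d)}$, then $\frac1d\log n(\eps_d,d)\to R$.
\item For fixed $0<\eps<\eps'<1$, we have $n(\eps,d)\leq e^{O(\sqrt d)}\,n(\eps',d)$.
\end{enumerate}
\end{utheorem}

Thus every curse of dimensionality is witnessed by a Schur product inequality, all the way up to the true threshold. The theorem also excludes intermediate behavior.

\begin{cor}\label{Cdich}
If $R>0$ and $r<R$, then every rule with at most $e^{rd}$ nodes has error $1-e^{-\Omega(d)}$ or more. If $R=0$, the problem is weakly tractable, that is, $\log n(\eps,d)=o(d+\eps^{-1})$ as $d+\eps^{-1}\to\infty$.
\end{cor}

\begin{example}\label{Xshannon}
Let $D=\{0,1\}$, $K(x,y)=\delta_{xy}$ and $h=(\sqrt p,\sqrt{1-p})$. Then $n(\eps,d)$ is the least size of a subset of $\{0,1\}^d$ of Bernoulli measure at least $1-\eps^2$. Here $R$ is the Shannon entropy, and Theorem~\ref{TA} is the source coding theorem with its strong converse. For $p\notin\{0,\frac12,1\}$, the central limit theorem shows that the order $\sqrt d$ in part (3) is best possible.
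\end{example}

We answer question (2) for stable rules. Call a rule \emph{stable} if
\[
\sum_j a_j^2K_d(x_j,x_j)\leq4.
\]
This says that independent errors in the function values are amplified by a bounded factor. Define $n^{\st}(\eps,d)$ accordingly. Let $C$ be the completion of the complexified space $H$ in the norm $\sup_x|f(x)|/\sqrt{K(x,x)}$. Let $N(\theta)$ be the norm of $S$ on the complex interpolation space $[H,C]_\theta$.

\begin{utheorem}\label{TB}
For every $\eps\in(0,1)$,
\[
\lim_{d\to\infty}\frac1d\log n^{\st}(\eps,d)=R_{\st}:=\inf_{0<\theta<1}\frac2\theta\log N(\theta).
\]
\end{utheorem}

For question (3), suppose that $K\geq0$ is measurable, that $S(f)=\int f\,d\mu$ for a positive measure $\mu$ with $\int\sqrt{K(x,x)}\,d\mu<\infty$, and that $h>0$ on $D$. Then $\nu:=h\mu$ is a probability measure. Put
\[
c(x):=\log\frac{K(x,x)}{h(x)^2}\geq0,\qquad R_+:=\int c\,d\nu<\infty.
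\]
We need a density condition:
\begin{equation}\label{EU}
R_+=\sup\{S(f):\ f\in H,\ f/h\text{ is bounded},\ f\leq ch\text{ on }D\}.
\end{equation}
It holds if $c$ is constant. It also holds if $D$ is a compact metric space, $c$ is continuous, and the quotients $f/h$ contain a dense subset of $C(D)$. Finally, call $K$ \emph{irreducible} if $K=0$ almost everywhere on $A\times(D\setminus A)$ forces $\mu(A)=0$ or $\mu(D\setminus A)=0$.

\begin{utheorem}\label{TC}
In this setting, assume~\eqref{EU}.
\begin{enumerate}
\item For every $\eps\in(0,1)$, we have $\frac1d\log n^+(\eps,d)\to R_+$.
\item Let $J(t)=t\coth(t/2)-2$, so that $J(0)=0$ and $J>0$ elsewhere. Then
\[
R\leq R_{\st}\leq R_+-\frac12\iint J\big(c(x)-c(y)\big)K(x,y)\,d\mu(x)\,d\mu(y).
\]
\item If $K$ is irreducible, exactly one of the following holds.
\begin{enumerate}
\item For all $d,n$ and all $n$-point sets $X\subset D^d$,
\begin{equation}\label{Enovak}
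K_d[X]\geq\frac{e^{R_+d}}{n}\,\bh\bh^T.
\end{equation}
In this case $c$ is almost everywhere constant, and
\[
(1-\eps^2)e^{R_+d}\leq n(\eps,d)\leq n^+(\eps,d)\leq\lceil\eps^{-2}e^{R_+d}\rceil.
\]
\item $R<R_+$, so negative weights save a factor exponential in $d$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

For Novak's kernel, \eqref{Enovak} is his conjecture. Theorem~\ref{TC} shows that this behavior is exceptional. Whenever $K(x,x)/h(x)^2$ is not almost everywhere constant, negative weights help exponentially, even within the class of stable rules. We record two special cases before giving the proofs.

The $L_2$-discrepancy of nodes $x_j\in[0,1]^d$ with weights $a_j$ is the $L_2$-norm of $t\mapsto t_1\cdots t_d-\sum_ja_j\mathbf 1_{[0,t)}(x_j)$. After reflecting the nodes and dividing by the initial value $3^{-d/2}$, it is the error of a rule for the kernel $K(x,y)=\min(x,y)$; see~\cite{NW10}.

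\begin{cor}\label{Cdisc}
For the normalized $L_2$-discrepancy, $n(\eps,d)\geq(1-\eps^2)(9/8)^d$ with arbitrary real weights. Moreover,
\[
\frac98\ \leq\ e^R\ \leq\ e^{R_{\st}}\ <\ 1.28\ <\ e^{R_+}=\frac{e^{11/4}}{12}=1.3035\ldots
\]
\end{cor}

The earlier bounds known to us have the following bases: about $1.02$ from below for arbitrary weights, $9/8$ from below for nonnegative weights, and $4/3$ from above. See~\cite{NW01,NW10,PWZ}.

The second special case shows that alternative (b) occurs also when $c$ is constant. It disproves the extension of Novak's conjecture proposed in~\cite{HV}.

\begin{prop}\label{PHV}
There is a nonnegative positive definite trigonometric polynomial $f$ with $f(0)=1$, and there are points $x_1,\dots,x_{11}$, such that the matrix $(f(x_j-x_k)-\frac1{11})_{j,k}$ is not positive semidefinite.
\end{prop}

\begin{remark}
Theorem~\ref{TA} does not decide whether $R>0$ for a given kernel. We have no univariate formula for $R$ itself, and for the $L_2$-discrepancy its exact value remains open.
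\end{remark}

\subsection{Proof of the threshold theorem}

The idea is to turn a rule that is only slightly correlated with $h_d$ into an accurate one, by applying an approximation to the projection onto $h_d$ that creates few new nodes. The same strategy underlies the approximate ground state projectors of Arad--Landau--Vazirani~\cite{ALV}. The trade-off in Lemma~\ref{Lfilter} parallels the approximate degree of the AND function~\cite{BCWZ}. Its proof is the classical two-constants argument on a subarc of the circle; compare~\cite{BE}.

Let $\V_n$ be the set of rules in $H_d$ with at most $n$ nodes and norm at most $1$. Let $B_d:=\cconv\V_1\subset H_d$. By the Hahn--Banach theorem, \eqref{EL} says that $h\in LB_1$. Since $B_d\otimes B_{d'}\subset B_{d+d'}$, we get $h_d\in L^dB_d$.

We use Maurey's lemma~\cite{P} in the following form.

\begin{lemma}\label{Lmaurey}
If $w\in\Gamma\cconv\V_n$ and $m\geq1$, there are $v_1,\dots,v_m\in\V_n$ with $\|w-\frac\Gamma m\sum_jv_j\|\leq2\Gamma/\sqrt m$.
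\end{lemma}

\begin{proof}
Approximate $w$ within $\Gamma/\sqrt m$ by $\Gamma\,\E v$, where $v$ is a finitely supported random element of $\V_n$. The mean of $m$ independent copies of $v$ has variance at most $1/m$.
\end{proof}

Let $\Pi_i$ be the orthogonal projection onto $h$ in the $i$th tensor factor of $H_d$. For $I\subset[d]=\{1,\dots,d\}$ put $\Pi_I=\prod_{i\in I}\Pi_i$. Thus $\Pi_{[d]}$ is the projection onto $h_d$.

\begin{lemma}\label{Lfilter}
For every $\ell>0$ there are real numbers $c_I$, $I\subset[d]$, with
\[
\Big\|\Pi_{[d]}-\sum_Ic_I\Pi_I\Big\|\leq e^{-\ell},\qquad\sum_I|c_I|L^{|I|}\leq\Gamma:=\exp\big(2\sqrt{\pi Ld\ell}\,\big).
\]
\end{lemma}

\begin{proof}
If $\ell\geq\pi Ld$, use $\Pi_{[d]}$ itself. Otherwise put $\theta=\sqrt{\ell/(\pi Ld)}<1$. The arc $E=\{e^{it}:|t|\leq\pi\theta\}$ has normalized Lebesgue measure $\lambda(E)=\theta$.

Let $F$ be the outer function on the unit disc with boundary modulus $e^{\ell(1-\theta)/\theta}$ on $E$ and $e^{-\ell}$ off $E$. Then $F$ is bounded, and $F(0)=1$ because $\log|F|$ has mean zero on the circle.

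The operator $Z=\sum_i(\Id-\Pi_i)$ has spectrum in $\{0,\dots,d\}$, and its kernel is spanned by $h_d$. Hence
\[
\Pi_{[d]}=\int F(z)z^Z\,d\lambda(z),
\]
where
\[
z^Z=\prod_i\big(z\Id+(1-z)\Pi_i\big)=\sum_Iz^{d-|I|}(1-z)^{|I|}\Pi_I.
\]
Since $z^Z$ is unitary for $|z|=1$, the integral over the complement of $E$ has norm at most $e^{-\ell}$. Put
\[
c_I=\operatorname{Re}\int_EF(z)z^{d-|I|}(1-z)^{|I|}\,d\lambda(z).
\]
Taking real parts does not increase the error, as one sees on the joint eigenspaces of the $\Pi_i$. Finally $|1-z|\leq\pi\theta$ on $E$, so
\[
\sum_I|c_I|L^{|I|}\leq e^{\ell/\theta}(1+\pi\theta L)^d\leq e^{\ell/\theta+\pi\theta Ld}=\Gamma.\qedhere
\]
\end{proof}

\begin{prop}\label{Pboost}
Let $X\subset D^d$ be finite, with $\rho:=\|P_Xh_d\|^2>0$. Given $\eps\in(0,1)$, put $\ell=\log\frac{2}{\eps\sqrt\rho}$. Then
\[
\log n(\eps,d)\leq\log|X|+4\sqrt{\pi Ld\ell}+2\ell+2.
\]
\end{prop}

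\begin{proof}
Let $n=|X|$ and $w=P_Xh_d/\sqrt\rho$. Then $w\in\V_n$ and $\Pi_{[d]}w=\sqrt\rho\,h_d$.

For $I\subset[d]$ we have $\Pi_Iw=h^{\otimes I}\otimes w_I$. Here $w_I$ has norm at most $1$ and is a rule in the coordinates outside $I$, whose nodes are the projections of the points of $X$. Tensoring $w_I$ with a one-node rule of norm at most $1$ gives an element of $\V_n$. Since $h^{\otimes I}\in L^{|I|}B_{|I|}$, it follows that $\Pi_Iw\in L^{|I|}\cconv\V_n$.

By Lemma~\ref{Lfilter}, $\sqrt\rho\,h_d$ is therefore within $e^{-\ell}$ of $\Gamma\cconv\V_n$. Apply Lemma~\ref{Lmaurey} with $m=\lceil4\Gamma^2e^{2\ell}\rceil\leq5\Gamma^2e^{2\ell}$. This gives a rule with at most $nm$ nodes within $2e^{-\ell}=\eps\sqrt\rho$ of $\sqrt\rho\,h_d$. Divide it by $\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA} and Corollary~\ref{Cdich}]
Define
\[
R:=\limsup_{d\to\infty}\frac1d\log n(\tfrac12,d).
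\]
Lemma~\ref{Lmaurey} applied to $h_d\in L^dB_d$ gives $R\leq2\log L$. In particular $R\leq L$. Pairing the last tensor factor with $h$ shows that $n(\eps,d)$ is nondecreasing in $d$. So the $\limsup$ may be computed along the multiples of any fixed integer.

(1) Let $|X|=n$. We may assume that $\|P_Xh_d\|^2=e^{-u}>0$ and $t:=Rd-\log n>0$. The product set $X^k\subset D^{kd}$ has $n^k$ points, and $\|P_{X^k}h_{kd}\|^2=e^{-ku}$. Apply Proposition~\ref{Pboost} to it with $\eps=\frac12$, divide by $k$, and let $k\to\infty$. We obtain
\[
t\leq\sqrt{8\pi Ldu}+u.
\]
Suppose $u<t^2/(30Ld)$. Since $t\leq Ld$, the right-hand side is then less than $(\sqrt{8\pi/30}+\frac1{30})\,t<t$, a contradiction. Now~\eqref{EA} follows from~\eqref{Edict}.

(2) Part (1) gives
\[
\log n(\eps,d)\geq Rd-\sqrt{30Ld\log\tfrac1{1-\eps^2}}.
\]
Proposition~\ref{Pboost}, applied to an optimal node set for error $\frac12$, gives
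\begin{equation}\label{Eupper}
\log n(\eps,d)\leq\log n(\tfrac12,d)+4\sqrt{\pi Ld\log\tfrac3\eps}+2\log\tfrac3\eps+2.
\end{equation}
Together these prove (2).

(3) Apply Proposition~\ref{Pboost} to an optimal node set for error $\eps'$.

The corollary follows from~\eqref{EA} if $R>0$, and from~\eqref{Eupper} if $R=0$.
\end{proof}

\section{Stable rules and complex interpolation}

In this section all spaces are complexified, and $H_d$ is identified with its dual through the bilinear extension of the inner product. Let $C_d$ be the completion of $H_d$ in the norm $\sup_x|f(x)|/\sqrt{K_d(x,x)}$, and put $\A_d=C_d^*\subset H_d$.

By the bipolar theorem, the unit ball of $\A_d$ is the closed absolutely convex hull of the vectors $K_x/\|K_x\|$. The real parts of its elements form $B_d$. Checking on these vectors shows that
\begin{equation}\label{EAnorm}
\|w\otimes w'\|_\A\leq\|w\|_\A\|w'\|_\A,\qquad\|\Pi_Iw\|_\A\leq L^{|I|}\|w\|_\A.
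\end{equation}

We use four standard facts about Calder\'on's complex method; see~\cite[Chapter 4]{BL}.
\begin{enumerate}
\item[(i)] A linear or bilinear map with norms $M_0,M_1$ at the endpoints has norm at most $M_0^{1-\theta}M_1^\theta$ on the interpolation spaces.
\item[(ii)] $Y_0\cap Y_1$ is dense in $[Y_0,Y_1]_\theta$.
\item[(iii)] If $Y_0\cap Y_1$ is dense in both spaces and $Y_0$ is reflexive, then $[Y_0,Y_1]_\theta^*=[Y_0^*,Y_1^*]_\theta$ isometrically.
\item[(iv)] For $t>0$, each $y\in[Y_0,Y_1]_\theta$ splits as $y_0+y_1$ with $\|y_0\|_{Y_0}+t\|y_1\|_{Y_1}\leq2t^\theta\|y\|_\theta$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{TB}]
\emph{Upper bound.} Fix $\theta$ and write $N=N(\theta)$. By (iii), $h$ has norm $N$ in $[H,\A_1]_\theta$. By (i) and~\eqref{EAnorm}, $h_d$ has norm at most $N^d$ in $[H_d,\A_d]_\theta$.

Apply (iv) with $t^\theta=\eps/(4N^d)$ and take real parts. We find
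\[
w\in\Gamma B_d\quad\text{with}\quad\|h_d-w\|\leq\eps/2,\qquad\Gamma=(4N^d/\eps)^{1/\theta}.
\]
Lemma~\ref{Lmaurey} with $m=\lceil16\Gamma^2/\eps^2\rceil$ yields a rule with $m$ nodes and error at most $\eps$. It satisfies $\sum_ja_j^2K_d(x_j,x_j)\leq\Gamma^2/m\leq1$, so it is stable. Hence $\limsup\frac1d\log n^{\st}(\eps,d)\leq\frac2\theta\log N(\theta)$.

\emph{Lower bound.} Let $q$ be a stable rule with error at most $\eps$ and $n=n^{\st}(\eps,d)=e^{O(d)}$ nodes. Then $\|q\|\leq2$ and $\delta:=\tangle{q,h_d}\geq1-\eps$. By the Cauchy--Schwarz inequality, $\|q\|_\A\leq2\sqrt n$.

Fix $\alpha>0$ and apply Lemma~\ref{Lfilter} with $\ell=\alpha d$. Put $w=\delta^{-1}\sum_Ic_I\Pi_Iq$ and $w'=h_d-w$. By~\eqref{EAnorm},
\[
\|w'\|\leq2\delta^{-1}e^{-\alpha d},\qquad\|w\|_\A\leq2\delta^{-1}\sqrt n\,e^{2\sqrt{\pi L\alpha}\,d}.
\]
In particular $\|w'\|_\A\leq L^d+\|w\|_\A\leq e^{\beta d}$ for some $\beta$ independent of $d$. Choose $\theta>0$ with $\theta\beta<(1-\theta)\alpha$.

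Tensor multiplication is contractive for the spaces $H_d$ and for the spaces $C_d$. By (i) and (ii), testing on tensor powers $g^{\otimes d}$ with $g\in H$ shows that $h_d$ has norm at least $N(\theta)^d$ as a functional on $[H_d,C_d]_\theta$. Applying (i) to the functionals $w$ and $w'$ gives, for large $d$,
\[
N(\theta)^d\leq\|w\|^{1-\theta}\|w\|_\A^\theta+\|w'\|^{1-\theta}\|w'\|_\A^\theta\leq2\|w\|_\A^\theta+o(1).
\]
Since $N(\theta)\geq1$, we conclude that
\[
\liminf\frac1d\log n\geq\frac2\theta\log N(\theta)-4\sqrt{\pi L\alpha}\geq R_{\st}-4\sqrt{\pi L\alpha}.
\]
Let $\alpha\to0$.
\end{proof}

\section{Negative weights}

\subsection{An entropy bound}

The rules with negative weights come from the next result. It combines random sampling with Schumacher's typical subspaces~\cite{S}. Similar regularized entropies appear in the generalized quantum Stein lemma~\cite{HY,La}, which we do not use.

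For an operator $0\leq\sigma\leq\Id$ on $H_d$, put
\begin{equation}\label{Eent}
I(\sigma):=-\tangle{h_d,(\log\sigma)h_d}=\int_0^\infty\Big(\tangle{h_d,(\sigma+s)^{-1}h_d}-\frac1{1+s}\Big)\,ds\in[0,\infty].
\end{equation}

\begin{prop}\label{Pent}
Let $X$ be a random nonempty finite subset of $D^d$, with $P_X$ and $|X|$ measurable, and let $\sigma=\E[P_X/|X|]$. Then $Rd\leq I(\sigma)$. If $d=1$ and $X$ is always a single point, then $R_{\st}\leq I(\sigma)$.
\end{prop}

\begin{proof}
Assume $I=I(\sigma)<\infty$ and fix $\eta>0$. Let $Q_k$ be the spectral projection of $\sigma^{\otimes k}$ for the interval $[e^{-k(I+\eta)},1]$. The spectral measure of $-\log\sigma^{\otimes k}$ at $h_{kd}$ is the $k$-fold convolution of a probability measure with mean $I$. By the law of large numbers, $\|h_{kd}-Q_kh_{kd}\|\to0$.

Let $u$ be the vector in the range of $Q_k$ with $\sigma^{\otimes k}u=Q_kh_{kd}$. Let $\mathbf X$ be the Cartesian product of $k$ independent copies of $X$, so that $\E[P_{\mathbf X}/|\mathbf X|]=\sigma^{\otimes k}$. Given $\mathbf X$, let $Y=P_{\mathbf X}u$ with probability $1/|\mathbf X|$, and $Y=0$ otherwise. Then $Y$ is a random rule with at most one node in expectation, and
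\[
\E Y=Q_kh_{kd},\qquad\E\|Y\|^2=\tangle{u,\sigma^{\otimes k}u}\leq e^{k(I+\eta)}.
\]

Let $q$ be the mean of $m=\lceil100e^{k(I+\eta)}\rceil$ independent copies $Y_j$. By Markov's inequality, with probability at least $\frac14$ the following all hold:
\begin{itemize}
\item $q$ has at most $4m$ nodes;
\item $\|q-Q_kh_{kd}\|\leq\frac15$;
\item $m^{-2}\sum_j\|Y_j\|^2\leq\frac1{25}$.
\end{itemize}
Thus $n(\frac12,kd)\leq4m$ for large $k$. If $X$ is a single point, the third condition shows that $q$ is stable. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{TC}}

Write $c_d(x)=\sum_ic(x_i)$ for $x\in D^d$, so that $K_d(x,x)=e^{c_d(x)}h_d(x)^2$.

\begin{proof}[Proof of part (1)]
The upper bound is truncated importance sampling; compare~\cite{PWZ,CD}. Fix $\eta>0$, and let $T=\{x:c_d(x)\leq(R_++\eta)d\}$. Since $K\geq0$,
\[
\Big\|h_d-\int_TK_x\,d\mu^d\Big\|^2=\iint_{T^c\times T^c}K_d\,d\mu^d\,d\mu^d\leq\nu^d(T^c)\to0.
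\]
The integral over $T$ is the mean of $\mathbf 1_T(x)K_x/h_d(x)$, where $x$ has law $\nu^d$. This random vector has squared norm at most $e^{(R_++\eta)d}$. Averaging independent copies gives $\limsup\frac1d\log n^+(\eps,d)\leq R_++\eta$.

For the lower bound, use~\eqref{EU} to choose $f\leq ch$ with $f/h$ bounded and $r:=S(f)\geq R_+-\eta$. Put $g=f-rh$ and $\phi=g/h$. Then $g\perp h$ and $\phi$ is bounded. The function
\[
G(x)=h_d(x)\sum_{i\neq k}\phi(x_i)\phi(x_k)
\]
is twice a sum of $\binom d2$ orthogonal elementary tensors. Hence $\|G\|\leq\sqrt2\,d\|g\|^2$.

Let $q=\sum_{j=1}^na_jK_{x_j}$ have nonnegative weights and error at most $\eps$. Put $p_j=a_jh_d(x_j)\geq0$. Then $\|q\|\leq2$ and $1-\eps\leq\sum_jp_j\leq2$. Writing $x_{ji}$ for the coordinates of $x_j$, we have
\[
\sum_jp_j\Big(\sum_i\phi(x_{ji})\Big)^2\leq\tangle{q,G}+2d\sup\phi^2=O(d).
\]
So the nodes with $\sum_i\phi(x_{ji})<-\eta d$ have total $p$-mass $O(1/d)$. All other nodes satisfy $c_d(x_j)\geq(R_+-2\eta)d$, and for large $d$ they have mass at least $(1-\eps)/2$. Discarding the off-diagonal terms of $\|q\|^2$ and using the Cauchy--Schwarz inequality, we get
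\[
4\geq\|q\|^2\geq\sum_jp_j^2e^{c_d(x_j)}\geq e^{(R_+-2\eta)d}\,\frac{(1-\eps)^2}{4n}.
\]
Let $d\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of part (2)]
Clearly $R\leq R_{\st}$. Apply Proposition~\ref{Pent} to a single point with law $\nu$. Put $M=e^{-c}$. Then $\sigma=TT^*$, where $T:L_2(\nu)\to H$ is given by
\[
Tw=\int w(x)\frac{K_x}{\|K_x\|}\,d\nu(x)=\int w\sqrt M\,K_x\,d\mu(x).
\]
For all $s>0$ and $w\in L_2(\nu)$,
\[
\tangle{h,(\sigma+s)^{-1}h}\leq\|w\|^2+s^{-1}\|h-Tw\|^2.
\]
Indeed, the left-hand side is the least squared norm of a preimage of $h$ under $(w,v)\mapsto Tw+\sqrt s\,v$.

Take $w=\sqrt M\,\psi$, where $\psi=1/(M+s)$. Then $h-Tw=s\int\psi K_x\,d\mu$. Since $\int K(x,y)\,d\mu(y)=h(x)$,
\[
\Big\|\int\psi K_x\,d\mu\Big\|^2=\int\psi^2\,d\nu-\frac12\iint(\psi(x)-\psi(y))^2K(x,y)\,d\mu\,d\mu.
\]
Consequently
\[
\tangle{h,(\sigma+s)^{-1}h}\leq\int\frac{d\nu}{M+s}-\frac s2\iint\Big(\frac1{M(x)+s}-\frac1{M(y)+s}\Big)^2K(x,y)\,d\mu\,d\mu.
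\]
Insert this in~\eqref{Eent}. The first term contributes $-\int\log M\,d\nu=R_+$. For the second, use
\[
\int_0^\infty s\Big(\frac1{a+s}-\frac1{b+s}\Big)^2ds=\frac{a+b}{a-b}\log\frac ab-2=J\Big(\log\frac ab\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (3)]
Suppose~\eqref{Enovak} holds. By~\eqref{Edict}, $n(\eps,d)\geq(1-\eps^2)e^{R_+d}$, so (b) fails. The case $n=d=1$ gives $c\geq R_+$, and hence $c=R_+$ almost everywhere. The sampling argument of part (1), with no truncation, then gives the upper bound in (a).

Now suppose~\eqref{Enovak} fails. If $c$ is not almost everywhere constant, apply irreducibility to the sets $\{c\leq t\}$. It shows that the double integral in part (2) is positive, so (b) holds.

We may therefore assume that $c=R_+$ almost everywhere. The operator $\sigma$ from part (2) then satisfies $\sigma h=e^{-R_+}h$. Choose $d$ and an $n$-point set $X$ with
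\[
\rho:=\|P_Xh_d\|^2>n\kappa,\qquad\kappa:=e^{-R_+d}.
\]
For $t\in(0,1)$, consider the random set that equals $X$ with probability $t$ and is otherwise a single point with law $\nu^d$. Its operator is
\[
\sigma_t=A+bP_X,\qquad A=(1-t)\sigma^{\otimes d},\quad b=t/n.
\]
We have $Ah_d=ah_d$ with $a=(1-t)\kappa$. Put $W=(A+s)^{-1}\leq s^{-1}\Id$. The resolvent identity
\[
(\sigma_t+s)^{-1}=W-b\,WP_X(\Id+bP_XWP_X)^{-1}P_XW
\]
gives
\[
\tangle{h_d,(\sigma_t+s)^{-1}h_d}\leq\frac1{a+s}-\frac{b\rho}{(a+s)^2}\cdot\frac s{s+b}.
\]
By~\eqref{Eent} and dominated convergence, as $t\to0$,
\[
I(\sigma_t)\leq-\log a-b\rho\int_0^\infty\frac{s\,ds}{(a+s)^2(s+b)}=R_+d+t\Big(1-\frac\rho{n\kappa}\Big)+o(t).
\]
This is less than $R_+d$ for small $t$, so Proposition~\ref{Pent} gives (b).
\end{proof}

Example~\ref{Xshannon} shows that irreducibility cannot be dropped from part (3).

\subsection{The $L_2$-discrepancy}

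\begin{proof}[Proof of Corollary~\ref{Cdisc}]
Take $K(x,y)=\min(x,y)$ on $D=(0,1]$, since nodes with a zero coordinate contribute nothing. Then $\|f\|^2=\int_0^1(f')^2$, and $d\mu=\sqrt3\,dx$ gives
\[
h(x)=\sqrt3\,x(1-x/2),\qquad e^{-c(x)}=3x(1-x/2)^2.
\]

\emph{Nonnegative weights.} The function $\min(c,k)$ extends continuously to $[0,1]$ for each $k$, and $H$ contains all polynomial multiples of $h$. So~\eqref{EU} follows from the Weierstrass theorem. With $d\nu=3x(1-x/2)\,dx$ one computes
\[
\int\log x\,d\nu=-\frac7{12},\qquad\int\log(1-x/2)\,d\nu=\log2-\frac{13}{12}.
\]
Hence $R_+=\frac{11}4-\log12$.

\emph{Upper bound for stable rules.} Apply Proposition~\ref{Pent} to one point with density $2x$. Then $(\sigma f)(y)=2\int_0^1\min(x,y)f(x)\,dx$. For odd $k\geq1$ put $\omega_k=k\pi/2$. The functions $\phi_k=\sqrt2\,\omega_k^{-1}\sin(\omega_kx)$ form an orthonormal basis of $H$, and
\[
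\sigma\phi_k=2\omega_k^{-2}\phi_k,\qquad\tangle{h,\phi_k}^2=6\omega_k^{-4}.
\]
Therefore
\[
R_{\st}\leq I(\sigma)=\log\frac{\pi^2}8+\frac{192}{\pi^4}\sum_{k\text{ odd}}\frac{\log k}{k^4}.
\]
The sum is at most its terms $k=3,5,7$ plus $\frac12\int_7^\infty x^{-4}\log x\,dx$, which is less than $0.0181$. Thus $I(\sigma)<0.2458<\log1.28$.

\emph{Lower bound for arbitrary weights.} The function $h$ increases and $h(y)/y$ decreases. So there are finite positive measures $m_1,m_2$ on $(0,1]$ with
\[
m_1((0,x])=h(x),\qquad m_2([y,1])=h(y)/y.
\]
Put $m=m_1\otimes m_2$, $E_x=(0,x]\times[x,1]$ and $u_x=\frac x{h(x)}\mathbf 1_{E_x}$. For $x\leq y$ we have $m(E_x\cap E_y)=h(x)h(y)/y$. Hence
\[
\int u_xu_y\,dm=K(x,y),\qquad\int u_x\,dm=h(x),\qquad m(E_x)=e^{-c(x)}\leq\tfrac89.
\]
Take tensor products of these objects. A rule $q$ with $n$ nodes corresponds to the function $u=\sum_ja_ju_{x_j}$, with $\|u\|_2=\|q\|$ and $\int u=\tangle{q,h_d}$. The support of $u$ has measure at most $n(8/9)^d$. By the Cauchy--Schwarz inequality, $\tangle{q,h_d}^2\leq n(8/9)^d\|q\|^2$. So $\|P_Xh_d\|^2\leq n(8/9)^d$ for every $n$-point set $X$, which gives the bound on $n(\eps,d)$.
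\end{proof}

\appendix
\section{Further ramifications}

\subsection{Nonnegative positive definite functions}

The following example uses a Krawtchouk polynomial, in the manner of Delsarte's linear programming method~\cite{De}.

\begin{proof}[Proof of Proposition~\ref{PHV}]
Let $e_4$ be the fourth elementary symmetric polynomial in ten variables. On $\R^{10}$ put
\[
F(x)=1+\tfrac1{14}\,e_4(\cos x_1,\dots,\cos x_{10}).
\]
Its Fourier coefficients are nonnegative, so $F$ is positive definite. Also $F(0)=1+\frac{210}{14}=16$.

For $s\in\{\pm1\}^{10}$ with coordinate sum $\Sigma$, Newton's identities give
\[
24\,e_4(s)=(\Sigma^2-16)(\Sigma^2-36)-336.
\]
Since $\Sigma$ is even, $e_4(s)\geq-14$. As $e_4$ is affine in each variable, it follows that $F\geq0$ everywhere.

Let $\mathbf e_i$ be the standard basis vectors. The same formula gives $F(\pi\mathbf e_i)=4$, and $F(\pi\mathbf e_i-\pi\mathbf e_j)=0$ for $i\neq j$. Take the eleven points $0,\pi\mathbf e_1,\dots,\pi\mathbf e_{10}$ with coefficients $a=(-2,1,\dots,1)$. Then
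\[
\sum_{j,k}a_ja_kF(x_j-x_k)=16\cdot14-160=64=\Big(\sum_ja_j\Big)^2.
\]
For $f=F/16$, the quadratic form of $(f(x_j-x_k)-\frac1{11})_{j,k}$ at $a$ is $\frac{64}{16}-\frac{64}{11}<0$.
\end{proof}

Restricting $f$ to a line that is dense in the torus gives a counterexample on $\R$, by Kronecker's theorem and continuity.

The rule with weights $a/8$ integrates exactly on the space with kernel $F(x-y)$ on the torus. So in the $d$th tensor power, $11^d$ nodes with real weights give error zero. By Theorem~\ref{TC}(1), nonnegative weights need $16^{d+o(d)}$ nodes for any fixed error below~$1$.

\subsection{Invariant kernels}

For invariant kernels of arbitrary sign, the threshold is exactly the best constant in an inequality of Vyb\'iral's form.

\begin{prop}
Let $D$ be a compact group, let $K$ be continuous and left invariant, and let $h$ be a constant function. Then $\beta=e^R$ is the largest number such that $K_d[X]\geq\frac{\beta^d}{|X|}\bh\bh^T$ for all $d$ and all nonempty finite $X\subset D^d$.
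\end{prop}

\begin{proof}
Any admissible $\beta$ gives $n(\eps,d)\geq(1-\eps^2)\beta^d$, so $\beta\leq e^R$.

Conversely, apply Proposition~\ref{Pent} to a Haar-random left translate of $X$. Translations act unitarily on $H_d$, and their average is the projection onto $h_d$. Hence
\[
\sigma h_d=\frac{\|P_Xh_d\|^2}{|X|}\,h_d.
\]
This gives $\|P_Xh_d\|^2\leq|X|e^{-Rd}$, and~\eqref{Edict} completes the proof.
\end{proof}

\end{document}
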